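\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\nc}{\newcommand}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\nc{\fg}{\mathfrak g}\nc{\fh}{\mathfrak h}\nc{\fn}{\mathfrak n}
\nc{\fI}{\mathfrak I}\nc{\fm}{\mathfrak m}\nc{\fo}{\mathfrak o}
\nc{\bC}{\mathbb C}\nc{\bA}{\mathbb A}\nc{\bD}{\mathbb D}
\nc{\bT}{\mathbb T}\nc{\bE}{\mathbb E}\nc{\bc}{\mathbf c}
\nc{\cA}{\mathcal A}\nc{\cB}{\mathcal B}\nc{\cE}{\mathcal E}
\nc{\cL}{\mathcal L}\nc{\cO}{\mathcal O}\nc{\cK}{\mathcal K}\nc{\cX}{\mathcal X}
\nc{\la}{\lambda}\nc{\al}{\alpha}\nc{\om}{\omega}\nc{\ve}{\varepsilon}
\nc{\ula}{{\underline\la}}\nc{\T}{\otimes}\nc{\U}{\mathrm U}\nc{\sN}{\mathsf N}
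\nc{\Gr}{\mathrm{Gr}}\nc{\Fl}{\mathrm{Fl}}
\nc{\oGr}{\overline{\Gr}{}}\nc{\oFl}{\overline{\Fl}{}}
\nc{\conv}{\mathbin{\widetilde\times}}\nc{\bra}{\langle}\nc{\ket}{\rangle}
\nc{\ord}{\operatorname{ord}}\nc{\dv}{\operatorname{div}}
\nc{\Tr}{\operatorname{Tr}}\nc{\gr}{\operatorname{gr}}
\nc{\Proj}{\operatorname{Proj}}\nc{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Divisors on Beilinson-Drinfeld Schubert varieties]
{Divisors on Beilinson-Drinfeld Schubert varieties and global modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Borel-Weil theorem for all Weil divisors on the spherical
Beilinson-Drinfeld Schubert varieties and on the global convolution varieties.
The sections are dual to global modules over the current algebra. These modules
and their Iwahori analogues are shown to be free over the ring of parameters.
One factor may be an arbitrary affine Demazure module, with no condition on the
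levels. Outside types $A_1$ and $A_2$, freeness can fail with two such factors.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a complex simple Lie algebra $\fg$. For brevity, the introduction is mostly
written in terms of the current algebra $\fg[t]$. Later on we work with its
Iwahori subalgebra $\fI$.

The classical Borel-Weil theorem describes the sections of \emph{every} line
bundle on a flag variety. Its analogue for a spherical Schubert variety
$\oGr^\la$ in the affine Grassmannian says that the sections of the $\ell$-th
power of the determinant line bundle $\cL$ are dual to the level $\ell$ Demazure
module $D_{\ell,\la}$ (see \cite{Kum}). However, $\oGr^\la$ is usually singular,
and the powers of $\cL$ form only a small part of its class group. The divisor
classes are labeled by the weights $\mu$ whose support is contained in that of
the coweight $\la$. For dominant $\mu$ the dual space of sections $M(\la,\mu)$ is
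a graded cyclic $\fg[t]$-module. We call these modules \emph{spherical}. Besides
the $D_{\ell,\la}$, they include all local Weyl modules and all graded
Kirillov-Reshetikhin modules.

Cyclic modules can be put into families. Let $M_0,\dots,M_k$ be graded
$\fg[t]$-modules generated by highest weight vectors, and let
$S=\bC[z_1,\dots,z_k]$. Place $M_0$ at the origin of the affine line and $M_i$ at
the point $z_i$. The tensor product $v$ of the cyclic vectors generates the
\emph{global module}
\[
\bD=S\cdot\U(\fg[t])v\subset M_0\T M_1(z_1)\T\dots\T M_k(z_k).
\]
Suppose that $M_0$ is trivial and $M_i=D_{\ell,\la_i}$ with one and the same
$\ell$. Dumanski, Feigin and Finkelberg \cite{DFF} proved that $\bD$ is then
free over $S$ and that
\begin{equation}\label{dff}
H^0(\oGr^\ula,\cL^{\T\ell})\simeq\bD^\vee:=\Hom_S(\bD,S),
\end{equation}
where $\oGr^\ula\to\bA^k$ is the Beilinson-Drinfeld (BD) Schubert variety. They
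also showed that both statements descend from $S$ to the highest weight algebra.
Twisted versions are due to Hong and Yu \cite{HY}. We begin by extending the
algebraic half of this picture.

\begin{thma}
Let $M_1,\dots,M_k$ be spherical modules, and let $M_0$ be a $\fg[t]$-invariant
affine Demazure module of any level and any highest weight.

\noindent\textup{(a)} The global module $\bD$ is free over $S$, of rank
$\prod_i\dim M_i$.

\noindent\textup{(b)} Its fiber at $\bc\in\bA^k$ factorizes according to the
coincidences among $0,c_1,\dots,c_k$.

\noindent\textup{(c)} Its fiber at the origin is the fusion product
$M_0*\dots*M_k$, for every choice of parameters and every bracketing.

\noindent\textup{(d)} Freeness and factorization also hold over $\fI$, where
$M_0$ is any affine Demazure module and highest weight vectors are replaced by
extremal vectors subject to the length condition \eqref{reduced}.
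\end{thma}

Let us turn to geometry. We denote by $\cX\to\bA^k$ one of the families
\begin{equation}\label{families}
\oGr^\ula,\qquad \oGr^{\la_1}\conv\cdots\conv\oGr^{\la_k},\qquad
\oGr^{\la_1}\conv\cdots\conv\oGr^{\la_k}\conv\oFl^w.
\end{equation}
The last two are global convolution varieties. The factor $\oFl^w$ is a Schubert
variety in the affine flag variety, stable under the current group and placed at
the origin. A general fiber of $\cX$ is the product of the factors. We will see
that $\cX$ contains an open cell $\bA^{k+N}$, and we call the prime divisors in
its complement the boundary divisors. An effective combination $\Theta$ of them
gives a divisor on each factor, and hence a dual space of sections $M_i$. Let
$\bD(\Theta)$ be the corresponding global module.

\begin{thmb}
\textup{(a)} The boundary divisors form a basis of the class group of $\cX$. A
combination with a negative coefficient has no nonzero sections.

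\noindent\textup{(b)} For every effective combination $\Theta$ the module
$\bD(\Theta)$ is free over $S$, and there is an isomorphism of
$\fg[t]$-$S$-bimodules
\[
H^0(\cX,\cO_\cX(\Theta))\simeq\bD(\Theta)^\vee .
\]
\textup{(c)} The Cox ring $\bigoplus_\Theta\bD(\Theta)^\vee$ is finitely
generated. For every effective $\Theta$ the scheme
$\Proj\bigoplus_{n\ge0}\bD(n\Theta)^\vee$ is flat and projective over $\bA^k$,
with integral fibers. It equals $\cX$ if $\Theta$ is ample.
\end{thmb}

Thus \eqref{dff} extends from one ray to the whole class group. Note that
$\Theta$ need not be nef, or even $\mathbb Q$-Cartier, and its sections need not
commute with base change. For instance, take the convolution of two projective
lines for $\mathfrak{sl}_2$. The line bundle of bidegree $(1,3)$ has $8$
independent sections on a general fiber and $9$ on the central fiber, which is
the second Hirzebruch surface.

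It remains to see when $S$ can be replaced by the highest weight algebra. Let
$M_0$ be trivial and $M_i=D_{\ell_i,\la_i}$, with $\ell_i\ge1$ and $\la_i\ne0$.
Put $R=\U(\fg[t])v$. Let $\cA\subset\cB\subset S$ be generated, respectively, by
the polynomials
\[
\sum_i\ell_i\bra\la_i,\al\ket z_i^n\qquad\text{and}\qquad
\sum_{i:\,\ell_i=\ell}\bra\la_i,\al\ket z_i^n,
\]
where $\al$ is a simple root and $n,\ell\ge1$. Then $\cA$ is the highest weight
algebra of $R$. The isomorphism in (b) below was conjectured in an early version
of \cite{DF}; a later version notes that it fails for
$\mathfrak{sl}_2$ with the factors of dimensions $2$ and $3$.

\begin{thmc}
\textup{(a)} The module $\cB R$ is free over $\cB$, and $\bD=\cB R\T_\cB S$.

\noindent\textup{(b)} One has $R\T_\cA\bC_0\simeq M_1*\dots*M_k$ if and only if
the sum of the subspaces $V_\ell=\operatorname{span}(\la_i:\ell_i=\ell)$ of $\fh$
is direct. In this case $\cA=\cB$.
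\end{thmc}

Several cases of Theorem A(c) are known. Equal levels were treated in
\cite{FL,CSVW,VV}, and products of Kirillov-Reshetikhin modules in
\cite{AK,DK,N2}. The closest result is due to Dumanski \cite{D}, who proved a
conjecture of Ravinder \cite{Ra}. There $M_i=D_{\ell_i,\la_i}$, and the level of
$M_0$ is \emph{at most} every $\ell_i$. This hypothesis provides a nef line
bundle on a convolution variety and identifies the fusion product with a
generalized Demazure module. We drop the hypothesis, but have no such
identification in general. A global version was proposed in \cite{D}, and global
modules with decreasing levels also appear in \cite[\S21]{CoHA}. For the Iwahori
analogues of global Weyl modules see \cite{FMO}.

Our proof uses neither defining relations nor cohomology vanishing for $\Theta$.
We lift the Mehta-Ramanathan section \cite{MR} from a Schubert variety in the
central fiber to the whole family, at a level slightly \emph{below} the
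anticanonical one. In positive characteristic the resulting trace map lowers the
orders of poles, and this allows us to divide sections by the $z_i$. Leaving such
room in a splitting is the idea behind global $F$-regularity \cite{Sm}. Frobenius
splittings of global Schubert varieties were used by Zhu \cite{Z2}, and the proof
of Theorem B(c) is a relative form of the log Fano property of \cite{AS}.

We end with a remark on sharpness. One would like all the $M_i$ in Theorem A to
be arbitrary invariant Demazure modules. This is possible for $\mathfrak{sl}_2$.
For every $\fg$ other than $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ we show that
freeness can fail with only two non-spherical factors. We do not know the answer
for $\mathfrak{sl}_3$.

Here is the plan of the paper. Section \ref{gen} fixes the notation and defines
the modules. Section \ref{cells} constructs the BD cells and the lifted section.
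Section \ref{glob} contains the proofs of Theorems A and C, and Section
\ref{bw} the proof of Theorem B. The appendices contain the counterexample and a
list of notation.

\section{Generalities}\label{gen}

\subsection{Roots and coweights}
Let $\fg=\fn_+\oplus\fh\oplus\fn_-$, with root system $\Phi=\Phi_+\sqcup\Phi_-$
and Weyl group $W$. We fix root vectors $e_\al$ and write $f_\al=e_{-\al}$. The
simple roots, simple coroots, fundamental weights and fundamental coweights are
$\al_a,h_a,\varpi_a,\om_a$, and $f_a=f_{\al_a}$. Let $P\supset P_+$ be the
coweight lattice and its dominant cone. The invariant form for which short
coroots have square length $2$ gives a map $\iota$ from $P$ to the weight
lattice. If $h^\vee$ is the dual Coxeter number, then
\begin{equation}\label{killing}
\sum_{\al\in\Phi_+}\bra\la,\al\ket\al=h^\vee\iota(\la).
\end{equation}
Let $G$ and $G^{sc}$ be the adjoint and the simply connected group, and let
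$\sN_\pm=\exp\fn_\pm$. Put $\cO=\bC[\![t]\!]$ and $\cK=\bC(\!(t)\!)$. For
$\nu\in P$ we set $t^\nu=\nu(t^{-1})\in G(\cK)$.

\subsection{Affine flag variety}
Let $I\subset G(\cO)$ be the preimage of the \emph{opposite} Borel subgroup
$B_-$, and let $\fI=\fh\oplus\fn_-\oplus t\fg[t]$. Put $\Gr=G(\cK)/G(\cO)$ and
$\Fl=G(\cK)/I$. The cells $C_w=IwI/I$, with closures $\oFl^w$, are labeled by the
extended affine Weyl group $W^a$.

For $w\in W^a$ there is a point $p_w\in P\T\mathbb R$, interior to an alcove,
such that $\exp(e_\al t^s)\in wIw^{-1}$ exactly when $s\ge\bra p_w,\al\ket$. We
may assume $p_{t^\nu w}=p_w-\nu$. Set
\[
b_\al=\lceil\bra p_e,\al\ket\rceil,\qquad
n_\al(w)=\max\bigl(0,\lceil\bra p_w,\al\ket\rceil-b_\al\bigr).
\]
So $b_\al$ is $1$ on $\Phi_+$ and $0$ on $\Phi_-$, and
$n_\al(t^\nu)=\max(0,-\bra\nu,\al\ket)$. The length of $w$ is
$l(w)=\sum_{\al\in\Phi}n_\al(w)$.

We recall some standard facts (see \cite[Chapters VII, VIII]{Kum}, and also
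\cite[\S2.2]{BK}, \cite{AS}). Affine weights are taken modulo the imaginary root,
and dominance refers to $I$. The sum $\rho$ of the affine fundamental weights has
level $h^\vee$. An affine weight $\Lambda$ gives a line bundle $\cL_\Lambda$ on
$\Fl$. It is globally generated if $\Lambda$ is dominant, and ample if $\Lambda$
is regular dominant. For dominant $\Lambda$ the spaces
$H^0(\oFl^w,\cL_\Lambda)^*$ are the affine Demazure modules. All Schubert
varieties are normal.

A reduced word for $w$ gives the Bott-Samelson resolution $Z_w\to\oFl^w$. The
complement of $C_w$ in $Z_w$ is a simple normal crossing divisor
$E_1+\dots+E_{l(w)}$. There is an open chart $\bA^{l(w)}\subset Z_w$ with
coordinates $\xi_j$ in which $E_j=\{\xi_j=0\}$. Let $\beta_j$ be the positive
affine coroots made negative by $w$, suitably numbered, and let $\mathrm{vol}$ be
a nowhere vanishing top form on $C_w$. Then on $Z_w$
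\begin{equation}\label{bs}
\cL_\Lambda\simeq\cO\Bigl(\sum_j\bra\Lambda,\beta_j\ket E_j\Bigr),\qquad
\dv(\mathrm{vol})=-\sum_j\bigl(1+\bra\rho,\beta_j\ket\bigr)E_j .
\end{equation}

\subsection{Modules attached to divisors}\label{modules}
Let $\Theta$ be an effective combination of the $E_j$. Then
$H^0(Z_w,\cO(\Theta))$ is an $I$-stable subspace of $\bC[C_w]$. Its dual, twisted
by any character of $\fI$, will be called a \emph{Bott-Samelson module of type
$w$}. It is graded by loop rotation and generated by the evaluation $v_0$ at the
point $w$. This is a weight vector, killed by $t\fh[t]$ and by $e_\al t^s$ for
$s\ge b_\al+n_\al(w)$. By \eqref{bs}, Demazure modules are of this kind. So is
the dual space of sections of any effective Weil divisor on $\oFl^w$ supported
off $C_w$: add to its strict transform a large multiple of the exceptional
divisors.

Now let $\la\in P_+$. The orbit $\Gr^\la=G(\cO)t^\la$ is an affine bundle over a
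partial flag variety of $G$, and its complement in $\oGr^\la$ has codimension at
least two. Hence the prime divisors of $\oGr^\la$ outside the open cell
$C^\la=\sN_-(\cO)t^\la$ come from the Schubert divisors of this flag variety. We
denote them by $E^a$, where $\bra\la,\al_a\ket>0$. For $\mu=\sum\mu_a\varpi_a$,
summed over these $a$, put $\cO(\mu)=\cO(\sum\mu_aE^a)$. Its restriction to
$\Gr^\la$ is the $G^{sc}(\cO)$-equivariant line bundle whose fiber at $t^\la$ has
weight $-\mu$. Comparing weights at $t^\la$ and using \eqref{killing}, we get
\begin{equation}\label{sph}
\cL\simeq\cO(\iota(\la)),\qquad
\dv(\mathrm{vol})=-h^\vee\sum_a\bra\iota(\la),h_a\ket E^a
\end{equation}
for a nowhere vanishing top form on $C^\la$. For dominant $\mu$ we define the
\emph{spherical module}
\[
M(\la,\mu)=H^0(\oGr^\la,\cO(\mu))^* .
\]
It is generated by the evaluation at $t^\la$, which is a highest weight vector
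$v$. One has $t\fh[t]v=0$, and $f_\al t^sv=0$ for $\al\in\Phi_+$,
$s\ge\bra\la,\al\ket$.

\begin{example}\label{examples}
By \eqref{sph}, $M(\la,\ell\iota(\la))=D_{\ell,\la}$. In general $M(\la,\mu)$ is
the quotient $M'$ of the local Weyl module $W_\mu$ by the relations
$f_at^{\bra\la,\al_a\ket}v=0$. Indeed, $M'$ surjects onto $M(\la,\mu)$, and the
stabilizer of $t^\la$ preserves the line $\bC v\subset M'$. So matrix
coefficients embed $(M')^*$ into $H^0(\Gr^\la,\cO(\mu))=M(\la,\mu)^*$. In
particular, the $M(\om_a,m\varpi_a)$ are the Kirillov-Reshetikhin modules of
\cite{CM}, and $M(\sum\mu_a\om_a,\mu)=W_\mu$.
\end{example}

\subsection{Global modules and fusion products}\label{defglob}
Let $M$ be a $\fg[t]$-module and $c$ a number or a variable. We write $M(c)$ for
$M\T\bC[c]$ with $x\T p(t)$ acting as $x\T p(t+c)$ (the sign is opposite to that
in \cite{DFF}). Let $M_0$ be an $\fI$-module and let $M_1,\dots,M_k$ be
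$\fg[t]$-modules. We assume that they are finite-dimensional, graded, and
generated by vectors $v_i$ of degree zero. Put $v=v_0\T\dots\T v_k$ and
\[
\bT=M_0\T M_1(z_1)\T\dots\T M_k(z_k),\qquad \bD=S\cdot\U(\fI)v\subset\bT .
\]
These modules are graded, with $\deg z_i=1$. Let $\fm=(z_1,\dots,z_k)\subset S$,
let $F$ be the fraction field of $S$, and let $\bD_\bc$ be the fiber of $\bD$ at
$\bc\in\bA^k$.

If $c_1,\dots,c_k$ are distinct and nonzero, then
$M_0\T M_1(c_1)\T\dots\T M_k(c_k)$ is generated by $v$, by the Chinese remainder
theorem. Its associated graded module for the filtration $\U(\fI)_{\le n}v$ by
$t$-degree is the \emph{fusion product} \cite{FeLo}. The same argument over $F$
gives $\bD\T_SF=\bT\T_SF$. So $\bD$ always has rank $\prod_i\dim M_i$.

We speak of the \emph{current case} if $M_0$ is a $\fg[t]$-module and all the
$v_i$ are killed by $\fn_+[t]$. Since $\fg[t]=\fI\oplus\fn_+$, one may then
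replace $\fI$ by $\fg[t]$ in these definitions. A common shift of the parameters
does not change a fusion product, so nothing is lost by keeping $M_0$ at the
origin.

\begin{lem}\label{shift}
In the current case with trivial $M_0$, the specialization $z_i\mapsto z$ gives
$\bD\T_S\bC[z]\simeq\bD_0(z)$.
\end{lem}
\begin{proof}
The automorphism $z_i\mapsto z_i+z$ of $\bT[z]$ fixes $v$ and intertwines
$x\T p(t)$ with $x\T p(t+z)$. Hence it preserves $\bD[z]$ and identifies its
quotients by the ideals $(z_i-z)_i$ and $(z_i)_i$.
\end{proof}

\section{Beilinson-Drinfeld cells}\label{cells}

\subsection{The cells}
We call a collection $\nu_1,\dots,\nu_k\in P$, $w\in W^a$ \emph{reduced} if the
element $u=t^{\nu_1}\cdots t^{\nu_k}w$ satisfies
\begin{equation}\label{reduced}
l(u)=l(t^{\nu_1})+\dots+l(t^{\nu_k})+l(w).
\end{equation}
Equivalently, for each root $\al$ the numbers
$\lceil\bra p_w,\al\ket\rceil-b_\al$ and $-\bra\nu_i,\al\ket$ are all nonnegative
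or all nonpositive. Then $n_\al(u)=n_\al(w)+\sum_in_\al(t^{\nu_i})$, and omitting
some of the $\nu_i$ keeps the collection reduced.

\begin{example}\label{redex}
If $w=e$, the condition says that the $\nu_i$ lie in one closed Weyl chamber. If
$\oFl^w$ is $G(\cO)$-stable, that is, $w$ is longest in $Ww$, then $p_w$ is
antidominant. In this case $\sN_+(\cO)$ fixes the point $w$, and any dominant
$\nu_i$ give a reduced collection. Every $\fg[t]$-invariant Demazure module comes
from such a $w$.
\end{example}

Fix a reduced collection and put $N=l(u)$. The roots with $n_\al(u)>0$ are
positive on $p_u-p_e$, so they lie in $y\Phi_-$ for some $y\in W$. Then
$\nu_i=y\la_i$ with $\la_i\in P_+$. Order $y\Phi_-$ by increasing height. Take
$N$ variables $x=(x_{\al,j})$, $0\le j<n_\al(u)$, and set
\[
\gamma(x)=\prod_{\al\in y\Phi_-}\exp\Bigl(\sum_jx_{\al,j}\,e_\al t^{b_\al+j}\Bigr),
\qquad Q_\al=t^{n_\al(w)}\prod_{i=1}^k(t-z_i)^{n_\al(t^{\nu_i})}.
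\]
The polynomial $Q_\al$ is monic of degree $n_\al(u)$.

Let $\Fl_{\bA^k}$ be the moduli space of points $z\in\bA^k$ together with a
$G$-torsor on $\bA^1$, a trivialization off $\{0,z_1,\dots,z_k\}$ and a
$B_-$-reduction at $0$. It is a $G/B_-$-bundle over a BD Grassmannian, hence
ind-projective over $\bA^k$ (see \cite[\S3.1]{Z3}). Its central fiber is $\Fl$
and its generic fiber is $(\Fl\times\Gr^k)_F$. Define
\[
\phi\colon\bA^k\times\bA^N\to\Fl_{\bA^k},\qquad
\phi(z,x)=\gamma(x)\,(t-z_1)^{\nu_1}\cdots(t-z_k)^{\nu_k}\,w .
\]

\begin{lem}\label{cell}
The map $\phi$ is injective on geometric points. It identifies the central fiber
$\bA^N$ with $C_u$, and the generic fiber $\bA^N_F$ with
$(C_w\times yC^{\la_1}\times\dots\times yC^{\la_k})_F$.
\end{lem}
\begin{proof}
Fix a geometric point $z$. Let $H$ consist of the products
$\prod_{\al\in y\Phi_-}\exp(e_\al t^{b_\al}g_\al)$ with polynomial $g_\al$, and
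let $H_z\subset H$ be given by $Q_\al\mid g_\al$. These are groups, because
$b_\al$, $b_\al+n_\al(w)$ and $n_\al(t^{\nu_i})$ are subadditive in $\al$.
Division with remainder by the $Q_\al$, one root after another, shows that the
$\gamma(x)$ form a system of representatives of $H/H_z$.

Put $\nu(c)=\sum_{i:\,z_i=c}\nu_i$. The component of $\phi(z,0)$ at $c\ne0$ is
$(t-c)^{\nu(c)}$, and its component at $0$ is $t^{\nu(0)}w$. The stabilizer of
such a point in the loop group of $y\sN_-y^{-1}$ is the product of its
intersections with the root subgroups. Since the collection is reduced, the
stabilizer of $\phi(z,0)$ in $H$ is therefore $H_z$. This proves injectivity. By
the Chinese remainder theorem, the $H$-orbit of $\phi(z,0)$ is the product of the
local cells. Finally, a bijective morphism of smooth varieties in characteristic
zero is an isomorphism.
\end{proof}

Put $A=S[x]$ and $Y=(Z_w\times\oGr^{\la_1}\times\dots\times\oGr^{\la_k})_F$. Let
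$\cE$ be the set of prime divisors of $Y$ outside $\bA^N_F$. They come from the
divisors $E_j$ and $yE^a$ on the factors. For $\Theta=\sum_{E\in\cE}d_EE$ we set
\[
\Gamma(\Theta)=A\cap H^0(Y,\cO(\Theta))
=\{f\in A:\ \ord_Ef\ge-d_E\text{ for all }E\in\cE\}.
\]
Since $Y$ is normal, projective and geometrically integral, $\Gamma(0)=S$. Let
$dx=\bigwedge dx_{\al,j}$. This form vanishes nowhere on $\bA^N_F$, so its orders
$\ord_E(dx)$ are given by \eqref{bs} and \eqref{sph}.

\subsection{Lifting below the anticanonical level}
By \eqref{bs} and Lemma \ref{cell}, we may regard $H^0(Z_u,\cL_\Lambda)$ as a
subspace of $\bC[x]=A/\fm A$.

\begin{prop}\label{lift}
There exist an integer $m\ge2$ and a regular dominant affine weight $\Lambda$
with the following properties.

\noindent\textup{(a)} $\bra\Lambda,\beta\ket>m\bra\rho,\beta\ket$ for every
positive affine coroot $\beta$ with $u\beta<0$.

\noindent\textup{(b)} Every $\sigma_0\in H^0(Z_u,\cL_\Lambda)$ equals
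$\sigma|_{z=0}$ for some $\sigma\in A$ such that
\begin{equation}\label{slack}
\ord_E\sigma>m\ord_E(dx)\qquad\text{for all }E\in\cE .
\end{equation}
\end{prop}
\begin{proof}
Put $\Lambda'=\rho-\ve u^{-1}\rho$ for a rational $\ve>0$. Its level is
$(1-\ve)h^\vee$. If $u\beta<0$, then
$\bra\Lambda'-\rho,\beta\ket=-\ve\bra\rho,u\beta\ket>0$. So (a) holds for
$\Lambda=m\Lambda'$. We take $\ve$ so small that $\Lambda'$ is regular dominant
and $\bra\Lambda'-\rho,\beta\ket<1$ for all positive $\beta$ with $w\beta<0$.

On $\Fl_{\bA^k}$ we have the determinant line bundle of the adjoint
representation, which factorizes (see \cite[\S3.1]{Z3}). We also have the line
bundles attached to the $B_-$-reduction by characters of $B_-$. For sufficiently
divisible $m$, a tensor product $\mathcal N$ of such bundles restricts to
$\cL_\Lambda$ on the central fiber. On the generic fiber it restricts to
\[
\cL_\Lambda\boxtimes\cL^{\T\ell}\boxtimes\dots\boxtimes\cL^{\T\ell},
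\qquad \ell=m(1-\ve)h^\vee .
\]

Let $\mathcal Z$ be the closure of the image of $\phi$. It is projective over
$\bA^k$. Its generic fiber is $(\oFl^w\times\prod_i\oGr^{\la_i})_F$, and its
central fiber contains $\oFl^u$. The bundle $\mathcal N$ is ample on the central
fiber of $\mathcal Z$, hence over the local ring $S_\fm$. Replace $m$ by a large
multiple. By Serre vanishing for the ideal sheaf of $\oFl^u$, the map
\[
H^0(\mathcal Z,\mathcal N)_\fm\to H^0(\oFl^u,\cL_\Lambda)=H^0(Z_u,\cL_\Lambda)
\]
is then surjective. As $\fm$ kills the target, it is surjective before
localization too.

The bundle $\phi^*\mathcal N$ is trivial. On an affine space over a field a
trivialization is unique up to a scalar. So a suitably scaled lift of $\sigma_0$
becomes a polynomial $\sigma\in A$ with $\sigma|_{z=0}=\sigma_0$, and its poles
on $Y$ are bounded by \eqref{bs} and \eqref{sph}. For a divisor $E_j$ of $Z_w$ we
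get
\[
\ord\sigma\ge-m\bra\Lambda',\beta_j\ket>-m(1+\bra\rho,\beta_j\ket)=m\ord(dx).
\]
For a divisor $yE^a$ of $\oGr^{\la_i}$ we get
\[
\ord\sigma\ge-\ell\bra\iota(\la_i),h_a\ket>-mh^\vee\bra\iota(\la_i),h_a\ket
=m\ord(dx).\qedhere
\]
\end{proof}

\section{Freeness of global modules}\label{glob}

\subsection{Division of sections}
We keep the reduced collection of Section \ref{cells}. The next statement is the
main step.

\begin{prop}\label{division}
For every effective $\Theta=\sum_{E\in\cE}d_EE$ one has
\[
\Gamma(\Theta)\cap\fm A=\fm\,\Gamma(\Theta).
\]
\end{prop}
\begin{proof}
Choose $\tau\in H^0(Z_u,\cL_\rho)\subset\bC[x]$ which, as a section, does not
vanish at the point $\xi=0$. By \eqref{bs},
\begin{equation}\label{residue}
\frac{dx}{\tau}=g\,\frac{d\xi_1\wedge\dots\wedge d\xi_N}{\xi_1\cdots\xi_N},
\qquad g\text{ regular and nonzero at }\xi=0 .
\end{equation}
By Proposition \ref{lift}(a), the polynomial $\tau^m$ lies in
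$H^0(Z_u,\cL_\Lambda)$. Let $\sigma\in A$ be a lift of it satisfying
\eqref{slack}. Suppose that $f=\sum_iz_if_i$, with $f_i\in A$, belongs to
$\Gamma(\Theta)$ but not to $\fm\Gamma(\Theta)$.

\emph{Step 1: reduction to positive characteristic.}
For each $E\in\cE$ there are generators $\eta_1,\dots,\eta_N$ of the field $F(x)$
over $F$ such that $\ord_E$ is the order in $\eta_1$. This is clear from the
Bott-Samelson charts, since the strict transform of $E^a$ under the birational
map $Z_{t^\la}\to\oGr^\la$ is one of the $E_j$. We have $\ord_E(dx)=\ord_EJ$ for
$J=\det(\partial x/\partial\eta)$.

Let $\deg$ be the total degree in $x$. Fix $d\ge\deg\sigma+\max_i\deg f_i$ with
$\Gamma(\Theta)\subset A_{\le d}$. Substitute $x=x(\eta)$ and clear denominators.
The conditions on $\ord_E$ become the vanishing of finitely many coefficients. So
$\Gamma(\Theta)$ and $\Gamma(0)=S$ are the kernels of two $S$-linear maps from
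$A_{\le d}$ to free modules of finite rank.

All these data are defined over a finitely generated subring $\fo\subset\bC$
containing $1/m$. After inverting one more element of $\fo$, we may assume the
following.
\begin{itemize}
\item Modulo every maximal ideal the coordinate changes remain birational, the
orders of $\sigma$, $J$ and the denominators are unchanged, and \eqref{residue}
persists.
\item The cokernels of the two maps are free over $\fo$ (generic freeness). Hence
their kernels commute with every base change of $\fo$.
\item The model of $\Gamma(\Theta)/\fm\Gamma(\Theta)$ is free over $\fo$, and the
class of $f$ has an invertible coordinate.
\end{itemize}
We pass to the algebraic closure $\Bbbk$ of the residue field of a maximal ideal,
keeping the notation. Its characteristic $p$ does not divide $m$. Now
$\Gamma(\Theta)$ and $\Gamma(0)$ are the submodules of $\Bbbk[z,x]_{\le d}$
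defined by the same inequalities. We still have $\Gamma(0)=\Bbbk[z]$ and
$f\notin\fm\Gamma(\Theta)$.

\emph{Step 2: the trace map.}
Let $q$ be a large power of $p$ with $q\equiv1\pmod m$. Let $\Tr$ be the additive
endomorphism of $\Bbbk(z,x)$ determined by two rules. First,
$\Tr(h_1^qh_2)=h_1\Tr(h_2)$. Second, among the monomials in $z,x$ with all
exponents in $[0,q-1]$, it sends the one with all exponents $q-1$ to $1$ and the
others to $0$. The map $h\,dz\,dx\mapsto\Tr(h)\,dz\,dx$ is an iterate of the
Cartier operator, so it does not depend on the coordinates
\cite[\S1.3]{BK}. Put
\[
\psi(h)=\Tr\bigl(\sigma^{(q-1)/m}h\bigr).
\]
This map preserves polynomials, and $\deg\psi(h)\le\deg\sigma+(\deg h)/q$.

Fix $E\in\cE$, and let $\Tr_\eta$ be the trace map for the coordinates
$(z,\eta)$. Then $\Tr(h)J=\Tr_\eta(hJ)$. The two rules give
$\ord_E\Tr_\eta(h)+1\ge(\ord_Eh+1)/q$. With $\kappa=\ord_EJ$, inequality
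\eqref{slack} reads $\ord_E\sigma\ge m\kappa+1$. Therefore
\[
\ord_E\psi(h)+\kappa+1\ge\frac1q\Bigl(\ord_Eh+\frac{q-1}m+q\kappa+1\Bigr).
\]
It follows that for any integer $r$
\begin{equation}\label{poles}
\ord_Eh\ge-qr-\frac{q-1}m\quad\Longrightarrow\quad\ord_E\psi(h)\ge-r .
\end{equation}

Put $c=\psi\bigl((z_1\cdots z_k)^{q-1}\bigr)$. By \eqref{poles},
$c\in\Gamma(0)=\Bbbk[z]$. Only $\sigma|_{z=0}=\tau^m$ contributes to $c(0)$, so
$c(0)$ is the trace of $\tau^{q-1}$ in the variables $x$. In other words, the
iterated Cartier operator sends $dx/\tau$ to $c(0)\,dx/\tau$. In the coordinates
$\xi$ it sends the right hand side of \eqref{residue} to a form of the same
shape, with constant term $g(0)^{1/q}$. Hence $c(0)\ne0$.

\emph{Step 3: division.}
Put $h_i=f^{q-1}f_i\prod_{j\ne i}z_j^{q-1}$. Then
$f^q(z_1\cdots z_k)^{q-1}=\sum_iz_i^qh_i$. Applying $\psi$, we obtain
\[
cf=\sum_iz_i\psi(h_i).
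\]
We have $\deg\psi(h_i)\le d$. For large $q$ we also have
\[
\ord_Eh_i\ge-(q-1)d_E+\ord_Ef_i\ge-qd_E-\frac{q-1}m
\]
for all $E$ and $i$. So $\psi(h_i)\in\Gamma(\Theta)$ by \eqref{poles}. Thus
$c(0)f=cf-(c-c(0))f$ lies in $\fm\Gamma(\Theta)$, a contradiction.
\end{proof}

\subsection{Freeness and factorization}
Let $M_0$ be a Bott-Samelson module of type $w$, and let $M_i=M(\la_i,\mu_i)$ for
$i\ge1$. As the cyclic vector $v_i$ we take the extremal vector of weight
$y\mu_i$. The divisor defining $M_0$ and the $y$-translates of the divisors
defining the other $M_i$ add up to a divisor $\Theta$ on $Y$.

Given $\bc\in\bA^k$, put $c_0=0$. For $c\in\{c_0,\dots,c_k\}$ let $\bD^c$ be the
global module of those $M_i$ for which $c_i=c$. If $c\ne0$, we form it with
trivial zeroth factor and with highest weight vectors, so that it is a
$\fg[t]$-module.

\begin{thm}\label{free}
\textup{(a)} The module $\bD$ is free over $S$, and
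$\chi\mapsto\chi(\gamma(x)v)$ is an isomorphism $\bD^\vee\simeq\Gamma(\Theta)$.
Moreover, $\Gamma(\Theta)$ is a direct summand of the $S$-module $A$.

\noindent\textup{(b)} $\bD_\bc\simeq\bigotimes_c(\bD^c)_0(c)$ for every
$\bc\in\bA^k$.

\noindent\textup{(c)} $\bD_0\simeq\gr\bD_\bc$ for every $\bc\in\bA^k$.
\end{thm}
\begin{proof}
(a) The line $Sv$ is preserved by $\fh[t]$ and killed by
$e_\al t^{b_\al}Q_\al S[t]$ for all $\al\in\Phi$. The $Q_\al$ are monic. So the
PBW theorem over $S$ shows that $\bD$ is spanned by the ordered monomials in the
$e_\al t^{b_\al+j}$, $0\le j<n_\al(u)$, applied to $v$. That is, $\bD$ is spanned
by the coefficients of the polynomial $\gamma(x)v\in\bT[x]$.

By Lemma \ref{cell} and the K\"unneth formula, $\chi\mapsto\chi(\gamma(x)v)$
identifies the dual of $\bT\T_SF$ with $H^0(Y,\cO(\Theta))\subset F[x]$. A
functional $\chi$ maps $\bD$ to $S$ exactly when all coefficients of
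$\chi(\gamma(x)v)$ lie in $S$. Hence $\bD^\vee=\Gamma(\Theta)$. If
$\Gamma(\Theta)\subset A_{\le d}$, we also see that $\bD$ is the image of the
restriction map
\[
A_{\le d}^\vee\to\Gamma(\Theta)^\vee .
\]
By Proposition \ref{division}, a minimal system of generators of
$\Gamma(\Theta)_\fm$ is linearly independent in $A_{\le d}/\fm A_{\le d}$. So it
extends to a basis of $(A_{\le d})_\fm$, and $\bD_\fm=\Gamma(\Theta)_\fm^\vee$ is
free. Being graded and finitely generated, $\bD$ is free. The surjection
$A_{\le d}^\vee\to\bD$ therefore splits, which gives the last claim.

(b) The inclusion $\bD\subset\bigotimes_c\bD^c$ and Lemma \ref{shift} give a map
$\bD_\bc\to\bigotimes_c(\bD^c)_0(c)$. The target is generated by $v$ (see
Subsection \ref{defglob}), so the map is surjective. By (a), both sides have
dimension $\prod_i\dim M_i$.

(c) Specialize $z_i\mapsto c_is$. The result is a graded free $\bC[s]$-module
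whose component of degree $n$ is $\sum_{j\le n}s^{n-j}\U(\fI)_jv$. Setting $s=1$
maps this component isomorphically onto $\U(\fI)_{\le n}v\subset\bD_\bc$. So we
have the Rees module of $\bD_\bc$, and its fiber at $s=0$ is $\gr\bD_\bc$.
\end{proof}

By Example \ref{redex}, this proves Theorem A. The statement on bracketings
follows from (b) and (c) by induction on $k$.

\begin{cor}\label{special}
Theorem A\textup{(a)} remains true if each $M_i$, $i\ge1$, is a fusion product of
spherical modules. If $\bD'$ is the global module of $M_0$ and all these
spherical modules, with ring of parameters $S'$, then $\bD\simeq\bD'\T_{S'}S$.
\end{cor}
\begin{proof}
The map $S'\to S$ sends the variables of the $i$-th group to $z_i$. Let $\bD'_i$
be the global module of this group. The inclusion
$\bD'\subset M_0\T\bigotimes_i\bD'_i$ and Lemma \ref{shift} give a surjection
$\bD'\T_{S'}S\to\bD$. Its source is free and has the same rank as $\bD$.
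\end{proof}

For $\mathfrak{sl}_2$ every invariant Demazure module is a fusion product of
irreducible modules \cite{CV}, and these are spherical. So in this case all the
factors may be arbitrary invariant Demazure modules.

\subsection{The highest weight algebras}
\begin{proof}[Proof of Theorem C]
By \cite{FL}, $D_{\ell,\la}$ is a fusion product in which $D_{\ell,\om_a}$ occurs
$\bra\la,\al_a\ket$ times. We apply Corollary \ref{special} to these
decompositions, and write $z'_j$ for the variables of $S'$.

(a) Let $\Sigma$ be the group permuting the equal factors $D_{\ell,\om_a}$
together with their variables. It acts on $\bD'$, commutes with $\fg[t]$ and
fixes $v$. So it fixes $R'=\U(\fg[t])v\subset\bD'$ pointwise. By the graded
Nakayama lemma, $R'$ contains an $S'$-basis of $\bD'$. The coordinates of any
element of $R'$ in this basis are $\Sigma$-invariant. The algebra $(S')^\Sigma$
is generated by power sums, so its image in $S$ is $\cB$. Thus $R$ contains an
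$S$-basis of $\bD$ and lies in its $\cB$-span. This proves (a).

(b) Suppose that the sum of the $V_\ell$ is direct. Given $\al$ and $\ell$, there
is a linear function on $\fh$ equal to $\al/\ell$ on $V_\ell$ and to zero on the
other subspaces. Hence $\cA=\cB$, and $R\T_\cA\bC_0=\bD_0$ by (a).

Conversely, suppose that $R\T_\cA\bC_0$ is the fusion product. Then $R$ is
generated over $\cA$ by $\prod_i\dim M_i$ elements, so the surjection
$R\T_\cA S\to\bD$ is bijective. Let $\sum_ir_i\ell_i\la_i=0$ with $r_i\in\bC$. We
must show that $\sum_{i:\,\ell_i=\ell}r_i\la_i=0$ for each $\ell$. The map
$z_i\mapsto r_i\epsilon$ to the dual numbers $\bC[\epsilon]$ kills the generators
of $\cA$. Therefore, as modules over $\fg[t]\T\bC[\epsilon]$ generated by $v$,
\begin{equation}\label{trivial}
\bD'\T_{S'}\bC[\epsilon]\simeq\bD_0\T\bC[\epsilon].
\end{equation}
Write $r'_j\epsilon$ for the image of $z'_j$.

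Fix $a$, and let $j$ run over the factors of the form $D_{\ell,\om_a}$. Their
highest weights are $m_j\varpi_a$, where $m_j$ is proportional to the level.
Number them so that $m_1$ is maximal, and let $1\le n\le m_1$. Let $X_j$ be the
action of $f_a$ on the $j$-th factor. On the submodule
$S'[X_j]v\simeq S'[X_j]/(X_j^{m_j+1})$ the element $f_at^s$ acts as
$\sum_j(z'_j)^sX_j$. So the series $f_a(\zeta)=\sum_{s\ge0}f_at^s\zeta^{-s-1}$
acts as $\sum_jX_j/(\zeta-z'_j)$. Hence
\[
\Psi(\zeta)=\prod_j(\zeta-z'_j)^{\min(n,m_j)}\,f_a(\zeta)^nv
\]
is a polynomial in $\zeta$ with coefficients in $\bD'$, and
\[
\Psi(z'_1)=\prod_{j\ne1}(z'_1-z'_j)^{\min(n,m_j)}X_1^nv .
\]

We claim that $\Psi(z'_1)$ has nonzero image in $\bD_0$. Put
$J_s=\{j:m_j\ge s\}$ and
\[
\partial_s=\sum_{j\in J_s}\ \prod_{l\in J_s\setminus\{j\}}(z'_j-z'_l)^{-1}
\frac{\partial}{\partial X_j}.
\]
The derivative in $X_j$ occurs in at most $m_j$ of these operators. So
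$\partial_1\cdots\partial_n$ is a well defined functional on the part of
$S'[X_j]v$ of degree $n$ in the $X_j$. The corresponding weight space of $\bD'$
is spanned by products of $n$ linear forms $\sum_j(z'_j)^eX_j$. Each $\partial_s$
sends such a form to a divided difference, which is a polynomial. So the
functional maps this weight space to $S'$. Its value on $\Psi(z'_1)$ is $n!$,
which proves the claim.

Thus the image $\Psi_0(\zeta)$ of $\Psi(\zeta)$ in $\bD_0[\zeta]$ satisfies
$\Psi_0(0)\ne0$. The image of $\Psi(\zeta)$ in \eqref{trivial} is
\[
\Bigl(1-\frac\epsilon\zeta\sum_jr'_j\min(n,m_j)\Bigr)\Psi_0(\zeta),
\]
and it must be a polynomial. Hence $\sum_jr'_j\min(n,m_j)=0$ for $0\le n\le m_1$,
and so for all $n\ge0$. Taking second differences in $n$, we get
$\sum_{j:\,m_j=n}r'_j=0$ for all $n\ge1$. This says that
$\sum_{i:\,\ell_i=\ell}r_i\bra\la_i,\al_a\ket=0$ for all $\ell$ and $a$.
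\end{proof}

\section{Global modules and BD Schubert varieties}\label{bw}

\subsection{Sections of divisorial sheaves}
Let $\cX$ be one of the families \eqref{families}. In the first two cases we put
$w=e$ and $M_0=\bC$. The morphism $\cX\to\bA^k$ is flat and projective, and its
fibers are normal and irreducible. For $\oGr^\ula$ the fibers are products of
Schubert varieties \cite{Z1,HY}. The convolution varieties are iterated locally
trivial fibrations with Schubert varieties as fibers \cite{HY,D}. In particular,
$\cX$ is normal. We use the reduced collection $(\la_1,\dots,\la_k,w)$, with
$y=e$.

\begin{proof}[Proof of Theorem B\textup{(a), (b)}]
The formula for $\phi$ defines a map $\bA^{k+N}\to\cX$; for the convolution
varieties one records all partial products
$\gamma(x)\prod_{i\le j}(t-z_i)^{\la_i}$. This map is injective and birational by
Lemma \ref{cell}. (If $w=e$, forgetting the $B_-$-reduction does not change the
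stabilizer $H_z$.) By Zariski's main theorem it is an open embedding.

The image is dense in every fiber, so each boundary divisor dominates $\bA^k$.
Thus the boundary divisors correspond to the divisors $E^a$ of the $\oGr^{\la_i}$
and to the Schubert divisors of $\oFl^w$. They form a basis of the class group,
because $A$ is factorial and its units are constants. For any combination
$\Theta$ of them,
\[
H^0(\cX,\cO_\cX(\Theta))=A\cap H^0(\cX_F,\cO(\Theta)).
\]
On each factor of $\cX_F$, a nonzero space of sections contains an invariant of
the unipotent group acting transitively on the cell. So it contains the constant
function $1$, and the divisor is effective. This proves (a).

If $\Theta$ is effective, then $M_0$ is a Bott-Samelson module and the other
$M_i$ are spherical (Subsection \ref{modules}). By Theorem \ref{free}(a),
$\bD(\Theta)$ is free and the intersection above is $\bD(\Theta)^\vee$. A
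divisorial sheaf on each factor has a unique $G^{sc}(\cO)$-linearization. These
define the action of $\fg[t]$ on $H^0(\cX_F,\cO(\Theta))$, which is dual to the
action on $\bT\T_SF$. By Example \ref{redex} we are in the current case, so
$\fg[t]$ preserves $\bD(\Theta)$ and its dual. This proves (b).
\end{proof}

\begin{example}
Let $\cX=\oGr^\ula$ with all $\la_i=\om_{a_i}$ fundamental, and let $\Theta$ be
the sum of the boundary divisors. Then $M_i=W_{\varpi_{a_i}}$ by Example
\ref{examples}. For $\mu=\sum_i\varpi_{a_i}$ the global Weyl module
$\mathbb W_\mu$ is free of rank $\prod_i\dim M_i$ over its highest weight algebra
$\cA_\mu$ (see \cite{CFK,N1}). So the natural surjection
$\mathbb W_\mu\T_{\cA_\mu}S\to\bD(\Theta)$ is bijective, and
\[
H^0(\oGr^\ula,\cO(\Theta))^\vee\simeq\mathbb W_\mu\T_{\cA_\mu}S
\]
in all types. In the simply-laced case $\cO(\Theta)\simeq\cL$, and this is proved
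in \cite{DFF}.
\end{example}

\subsection{Cox rings}
We use two results of birational geometry. The first is inversion of adjunction
\cite[Theorem 5.50]{KM}. Let $X$ be normal, let $\Delta\ge0$ with $K_X+\Delta$
$\mathbb Q$-Cartier, and let $X'$ be a normal Cartier divisor not contained in
the support of $\Delta$. If $(X',\Delta|_{X'})$ is Kawamata log terminal (klt),
then $(X,\Delta)$ is klt near $X'$.

The second is \cite[Corollary 1.1.9]{BCHM}, applied to a small
$\mathbb Q$-factorialization. Let $(X,\Delta)$ be klt and projective over an
affine variety, with $-(K_X+\Delta)$ ample. Then the multigraded ring of sections
of any finite set of Weil divisors on $X$ is finitely generated.

\begin{proof}[Proof of Theorem B\textup{(c)}]
Apply Proposition \ref{lift} to a general $\sigma_0\in H^0(Z_u,\cL_\Lambda)$, and
put
\[
\Delta=\tfrac1m\dv(\sigma)-\dv(dz\wedge dx)
\]
on $\cX$. Then $K_\cX+\Delta\sim_{\mathbb Q}0$. By \eqref{slack}, $\Delta$ is
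effective and contains every boundary divisor.

The restriction of $\Delta$ to the central fiber $\cX_0$ is
$\frac1m\dv(\sigma_0)-\dv(dx)$. The discrepancies of this pair depend only on the
form $(dx)^{\T m}/\sigma_0$, so they can be computed on $Z_u$. There, by
Bertini's theorem, the same expression is a divisor with simple normal crossings.
Its coefficients are $1/m$ and $1+\bra\rho-\Lambda/m,\beta_j\ket$, all less than
$1$. Hence $(\cX_0,\Delta|_{\cX_0})$ is klt. The preimages of the coordinate
subspaces of $\bA^k$ are normal. Applying inversion of adjunction $k$ times, we
see that $(\cX,\Delta)$ is klt over an affine neighborhood of the origin.

Let $\Theta'$ be an ample combination of boundary divisors. It is effective by
part (a). For small $\delta>0$ the divisor $\Delta'=\Delta-\delta\Theta'$ is
effective, and $-(K_\cX+\Delta')\sim_{\mathbb Q}\delta\Theta'$ is ample. So the
Cox ring is finitely generated over that neighborhood, and therefore modulo
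$\fm$. Each of its components is a finitely generated graded $S$-submodule of
$A$, where $\deg z_i=1$ and $\deg x_{\al,j}=-b_\al-j$. By the graded Nakayama
lemma, the Cox ring is finitely generated over $S$.

It follows that each algebra $\bigoplus_n\bD(n\Theta)^\vee$ is finitely
generated. It is free over $S$. Its components are direct summands of $A$ by
Theorem \ref{free}(a). So each of its fibers embeds into a polynomial ring in one
variable over $\bC[x]$, and is a domain. The statement on ample $\Theta$ follows
from part (b).
\end{proof}

\appendix
\section{On two non-spherical factors}

\begin{prop}
Let $\fg$ be different from $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$. There are
$\fg[t]$-invariant Demazure modules $M_0,M_1$ and a fundamental coweight $\om$
such that the global module of $M_0$, $M_1$ and $M_2=D_{1,\om}$ is not free over
$\bC[z_1,z_2]$.
\end{prop}
\begin{proof}
If $\fg$ is simply-laced, take a simple root $\al$ with two distinct neighbors
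$\al',\al''$. Otherwise take a long simple root $\al$ with a short neighbor
$\al'=\al''$. Let $\om$ be the fundamental coweight dual to $\al$, and put
$\beta=2\al+\al'+\al''$. This is not a root. The roots $\delta$ with
$\al\le\delta\le\beta$ are
\[
\al,\quad\al+\al',\quad\al+\al'',\quad\al+\al'+\al''.
\]
Put $\chi_0=\frac12\sum_a\om_a$, $\chi_1=\chi_0-\frac12\om$ and
$r_j(\delta)=\lceil\bra\chi_j,\delta\ket\rceil$ for $\delta\in\Phi_+$. On the
roots above, $r_0$ takes the values $1,1,1,2$ and $r_1$ takes the values
$0,1,1,1$.

For $j=0,1$ let $M_j$ have level $\ell$ and highest weight $\ell\iota(\chi_j)$,
where $\ell$ is even. Then $f_\delta t^sv_j=0$ exactly when $s\ge r_j(\delta)$.
The remaining $f_\delta t^s$ give coordinates on the open cell of a Schubert
variety in a partial affine flag variety. The space $M_j^*$ consists of the
sections of the $(\ell/2)$-th power of an ample line bundle on it, and the cell
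is the nonvanishing locus of the extremal section. So any given function on the
cell lies in $M_j^*$ for large $\ell$. We may thus choose $\ell$ so that the
ordered monomials in the remaining $f_\delta t^s$ whose roots add up to at most
$\beta$ are linearly independent on $v_j$.

Put $\varphi_\delta=f_\delta\,t^{r_0(\delta)}(t-z_1)^{r_1(\delta)}$. The
$S[t]$-span $\mathfrak k$ of these elements is a Lie algebra killing $v_0\T v_1$.
Let $\bE=S\cdot\U(\mathfrak k)v\subset v_0\T v_1\T M_2(z_2)$. We use the subscript
$\beta$ for the weight space lying $\beta$ below the highest weight. The PBW
theorem gives a surjection
\[
\bigoplus_{\mathbf f}\bE_{\beta-|\mathbf f|}\to\bD_\beta .
\]
Here $\mathbf f$ runs over the ordered monomials in the $f_\delta t^s$ with
$s<r_0(\delta)+r_1(\delta)$, and $|\mathbf f|$ is the sum of the roots in
$\mathbf f$. The source is torsion free. By the choice of $\ell$, its rank is at
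most $\dim(M_0\T M_1\T M_2)_\beta$, which is the rank of the target. So the map
is bijective, and $\bE_\beta$ is a direct summand of $\bD$.

The element $\varphi_\delta(t-z_2)^s$ kills $v$ when $s\ge\bra\om,\delta\ket$.
By the PBW theorem again, $\bE_\beta$ is spanned by two vectors. Omitting the
factor $v_0\T v_1$, they are
\begin{align*}
\varphi_{\al+\al'}\varphi_{\al+\al''}v
&=z_2^2(z_2-z_1)^2\,f_{\al+\al'}f_{\al+\al''}v_2,\\
\varphi_{\al+\al'+\al''}\varphi_\al v
&=z_2^3(z_2-z_1)\,f_{\al+\al'+\al''}f_\al v_2 .
\end{align*}
The roots $\al,\al',\al''$ define a subalgebra of type $A_3$, $B_2$ or $G_2$.
Over it, $v_2$ generates the fundamental module of dimension $6$, $5$ or $14$
respectively. In each of these modules $f_{\al+\al'}f_{\al+\al''}v_2$ and
$f_{\al+\al'+\al''}f_\al v_2$ are nonzero vectors of a one-dimensional weight
space. Hence $\bE_\beta$ is isomorphic to the ideal $(z_1,z_2)$, which is not
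projective.
\end{proof}

\section{List of notation}

\noindent $M(\la,\mu)$ -- spherical module; $D_{\ell,\la}=M(\la,\ell\iota(\la))$;\\
$S=\bC[z_1,\dots,z_k]$, $\fm$, $F$ -- ring of parameters, ideal of the origin,
fraction field;\\
$\bD$, $\bD_\bc$, $\bD^\vee$ -- global module, its fiber and its $S$-dual;\\
$R$, $\cA\subset\cB$ -- cyclic global module and the algebras of Theorem C;\\
$C_w\subset\oFl^w$, $Z_w$ -- Schubert cell, its closure, Bott-Samelson
resolution;\\
$A=S[x]$ -- functions on the BD cell;\\
$\Gamma(\Theta)$ -- elements of $A$ with poles bounded by $\Theta$;\\
$\cX$ -- BD Schubert variety or global convolution variety.

\end{document}
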